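\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Funct}{Funct}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
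\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hU}{\hat U}
\newcommand{\nop}[1]{{:}\,#1\,{:}}

\title{Local opers with two singularities: short proofs for $\mathfrak{sl}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fortuna, Lombardo, Maffei and Melani used opers with two singularities to
describe the critical-level centre of the two-point affine algebra of
$\mathfrak{sl}(2)$ and the endomorphism rings of its Weyl modules. We give short
algebraic proofs of both theorems. The first rests on a closed formula for the
Sugawara operators. The second rests on the vanishing of the adjugate of one
finite matrix, which controls the collision of the two singular points.
\end{abstract}

\section*{Introduction}

Let $\fg=\mathfrak{sl}(2,\mC)$. At the critical level, the representations of
the affine algebra $\hg$ are governed by opers for the dual group
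$\mathrm{PSL}(2)$, that is, by operators $\partial^2-q$ on the formal punctured
disc. Feigin and Frenkel \cite{FF} identified the centre of the completed
enveloping algebra with the ring of functions on the space $\Op_1^*$ of all
opers. Frenkel and Gaitsgory \cite{FG} identified the endomorphism ring of the
Weyl module $\mV_1^\nu$ with the ring of functions on the scheme $\Op_1^\nu$ of
unramified opers of weight $\nu$. Fortuna, Lombardo, Maffei and Melani
\cite{FLMM} extended both results to two singular points that are allowed to
collide. Our aim is to give short proofs of their theorems.

The two points are $t=0$ and $t=a$, where $a$ is a formal parameter. Put
$A=\mC[[a]]$, $s=t-a$ and $p=ts$. Replacing $\mC((t))$ with
\[
K_2=\mC[[a,t]][p^{-1}],
\]
and the residue with the sum of the residues at the two points, one obtains a
completed enveloping algebra $\hU_2$ at the critical level and a space of opers
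$\Op_2^*$, both over $A$. The algebra $\hU_2$ contains the Sugawara operators
\[
S_k^{(2)}=\sum_{n\in\frac12\mZ,\ \alpha}
\nop{(J^\alpha w_n)(J_\alpha w_n^*w_k)},\qquad k\in\tfrac12\mZ .
\]
Here $J^\alpha,J_\alpha$ are dual bases of $\fg$ for the Killing form, and
$w_n,w_n^*$ are the dual topological bases \eqref{eq:bases} of $K_2$.

\begin{theorem*}[Theorems \ref{thm:centre} and \ref{thm:FF2}]
The centre $Z_2$ of $\hU_2$ is the completed polynomial ring over $A$ in the
operators $S_k^{(2)}$. There is a unique isomorphism of topological $A$-algebras
\[
\cF_2:\Funct(\Op_2^*)\xrightarrow{\sim}Z_2
\]
compatible with the Feigin--Frenkel isomorphism for $a\neq0$ and for $a=0$. It
commutes with the action of vector fields.
\end{theorem*}

In \cite[Theorems 4.15 and 5.2]{FLMM} this is proved by computing commutators,
leading terms and the action of vector fields in coordinates. We use instead
that the Sugawara operator attached to a function $f$ is the Casimir tensor
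applied to the kernel
\[
\frac{f(x)+f(y)}{x-y}.
\]
For $a\neq0$ the terms that mix the two points cancel, because the kernel is
antisymmetric. The operator is therefore exactly the sum of two classical
Sugawara operators, and this one identity gives centrality, equivariance and
factorisation. To see that there are no other central elements, we put a
$2\times2$ matrix in companion form.

\medskip

For $\lambda,\mu\in\mN$, let $\mV_2^{\lambda,\mu}$ be the Weyl module induced
from the irreducible representations $V^\lambda$ and $V^\mu$ placed at $0$ and
$a$. Let $\Op_2^{\lambda,\mu}\subset\Op_2^*$ be the schematic closure of the
scheme of opers over $a\neq0$ that are unramified of weights $\lambda$ and $\mu$
at the two points. The highest weights in $V^\lambda\otimes V^\mu$ form the set
\[
\Lambda=\{\lambda+\mu-2j : 0\leq j\leq\min(\lambda,\mu)\}.
\]

\begin{theorem*}[Theorem \ref{thm:End} and Corollary \ref{cor:fibre}]
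The map $\cF_2$ induces an isomorphism
\[
\Funct(\Op_2^{\lambda,\mu})\xrightarrow{\sim}\End_{\hg_2}(\mV_2^{\lambda,\mu}),
\]
and $\Op_2^{\lambda,\mu}|_{a=0}=\coprod_{\nu\in\Lambda}\Op_1^\nu$ as schemes.
\end{theorem*}

These are \cite[Theorems 6.4 and 2.13]{FLMM}. The difficulty is to control the
fibre at $a=0$ of a scheme defined as a closure. The original proof does so with
hypergeometric series, continuity of analytic monodromy, a study of tangent
spaces and a dimension count. We replace all of these by linear algebra. After a
twist, the oper acts on polynomials modulo $t^{\lambda+1}s^{\mu+1}$. For
$a\neq0$ this endomorphism is the direct sum of two blocks of determinant zero,
so its adjugate vanishes. These identities persist at $a=0$, where the matrix is
triangular and the equations of the schemes $\Op_1^\nu$ can be read off from
them. This gives one inclusion for the fibre, which is all that the theorem on
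endomorphisms requires. The other inclusion is then a consequence of that
theorem.

\medskip

Apart from textbook facts, we use only the one-point theorems of
Feigin--Frenkel and Frenkel--Gaitsgory for $\mathfrak{sl}(2)$, stated below as
Theorems \ref{thm:FF1} and \ref{thm:FG}. Both are also inputs in \cite{FLMM}. We
take from \cite{FLMM} the definitions and the strategy of comparing the fibres
$a\neq0$ and $a=0$, but none of its results. In particular, the way in which
Section \ref{sec:Weyl} combines the two fibres is theirs
\cite[Lemma 1.10 and Section 6]{FLMM}.

The first theorem has been extended to all simple Lie algebras and any number of
points by Casarin \cite{Cas}; see also \cite{CM}. That proof develops a theory
of vertex algebras of distributions, of their enveloping algebras and of jet
schemes with several singularities, none of which is needed here. The expansion
of $1/(x-y)$ that we use does appear in \cite{Cas}, and our formula for the
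Sugawara operators is the usual normally ordered product written by means of it.
Bounding the centre by invariant polynomials, one pole order at a time, is the
method of \cite[Section 4.3]{Fr} and \cite{Cas}. Lemma \ref{lem:inv} is an
elementary instance of Kostant's slice \cite{Ko}, which was applied to jets in
\cite{BD}.

For the second theorem we know of no proof other than the original one; the same
modules are studied further in \cite{FLMM2}. Determinantal criteria for the
absence of logarithms at one point go back to Frobenius (see \cite{FRU} for a
recent use), and the twisted form of the oper is familiar from the Gaudin model
\cite{MTV}. We have not met elsewhere the use of the adjugate to follow a
collision.

\medskip

Section \ref{sec:prelim} fixes notation. Section \ref{sec:opers} treats opers and
contains the argument with the adjugate. Section \ref{sec:Lie} recalls the
enveloping algebras. The first theorem is proved in Sections \ref{sec:centre}
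and \ref{sec:FF}, and the second in Section \ref{sec:Weyl}.

\section{Algebraic preliminaries}\label{sec:prelim}

Let $Q=\mC((a))$, and regard $\mC$ as the $A$-algebra $A/aA$. We define our
objects over an arbitrary commutative $A$-algebra $R$, functorially in $R$. The
choices $R=A$, $\mC$ and $Q$ give the objects that carry the subscripts $2$, $1$
and $t,s$ in \cite{FLMM}, and we use the subscripts $2$ and $1$ as synonyms of
$A$ and $\mC$. Any map induced by $A\to Q$ is denoted by $E$ (expansion), and any
map induced by $A\to\mC$ by $\Sp$ (specialisation).

\subsection{Laurent series and residues}

Set
\[
\cO_R=\varprojlim_N R[t]/(p^N),\qquad K_R=\cO_R[p^{-1}],
\]
with the topology defined by the submodules $p^N\cO_R$. We write $\partial f$ or
$f'$ for the derivative with respect to $t$. Three cases are of interest.
\begin{itemize}
\item For $R=A$, Weierstrass division gives $\cO_2=\mC[[a,t]]$.
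\item If $a=0$ in $R$, then $\cO_R=R[[t]]$ and $K_R=R((t))$.
\item If $a$ is invertible in $R$, the Chinese remainder theorem gives
$\cO_R=R[[t]]\times R[[s]]$ and $K_R=R((t))\times R((s))$. We then write
$f=(f_t,f_s)$.
\end{itemize}
For $i\in\mZ$ put
\begin{equation}\label{eq:bases}
w_i=p^i,\qquad w_{i+\frac12}=sp^i,\qquad
w_i^*=tp^{-i-1},\qquad w_{i+\frac12}^*=p^{-i-1}.
\end{equation}
Division by the monic polynomial $p$ shows that $\{w_n\}$ and $\{w_n^*\}$, for
$n\in\frac12\mZ$, are topological $R$-bases of $K_R$. The elements of $p^N\cO_R$
are the series in the $w_n$ with $n\geq N$.

Let $\Res f$ be the coefficient of $w_{-1/2}=1/t$ in $f$. For $a=0$ this is the
usual residue. For $a$ invertible it is the sum of the residues at $0$ and $a$,
since the finite residues of a rational function of degree at most $-2$ add up
to zero. From $\Res(p^i)=0$ and $\Res(sp^i)=\Res(tp^i)=\delta_{i,-1}$ we get
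$\Res(w_mw_n^*)=\delta_{m,n}$, so that
\begin{equation}\label{eq:dual}
f=\sum_n\Res(w_nf)\,w_n^*\qquad\text{for all }f\in K_R.
\end{equation}

\subsection{The Cauchy kernel}

Let $T_R$ be the ring $K_{R'}$ for $R'=K_R$. We call the variable of the
coefficient ring $R'$ by the name $x$, and the new variable $y$. Thus $T_R$
consists of the series $\sum_{n\geq n_0}g_n(x)w_n(y)$ with $g_n\in K_R$; for
example, $T_1=\mC((x))((y))$. Since $(x-y)(x+y-a)=p(x)-p(y)$, the element $x-y$
is invertible in $T_R$, and
\begin{equation}\label{eq:Cauchy}
\frac1{x-y}=(x+y-a)\sum_{i\in\mN}\frac{p(y)^i}{p(x)^{i+1}}
=\sum_{n<0}w_n(x)w_n^*(y)=\sum_{n\geq0}w_n^*(x)w_n(y).
\end{equation}
The last two expressions come from writing $x+y-a$ as $(x-a)+y$ and as
$x+(y-a)$.

\section{Opers}\label{sec:opers}

\subsection{Functions and vector fields}

We identify an oper for $\mathrm{PSL}(2)$ with its canonical form
$\partial+\left(\begin{smallmatrix}0&q\\1&0\end{smallmatrix}\right)$, or
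equivalently with the operator $\partial^2-q$. Thus $\Op_R^*$ is the functor
sending an $R$-algebra $R'$ to the set of all $q\in K_{R'}$. Each $f\in K_R$
gives a linear function $\ell_f(q)=\Res(fq)$, and by \eqref{eq:dual} the
functions $X_k=\ell_{w_k}$ are coordinates. For $N\in\mN$, the subfunctor
$R'\mapsto p^{-2N}\cO_{R'}$ is defined by $X_k=0$ for $k\geq2N$. Hence
\[
\Funct(\Op_R^*)=\varprojlim_N P_R(N),\qquad
P_R(N)=R[X_k : k\in\tfrac12\mZ,\ k<2N].
\]
On $\Op_1^*$ we also use the coordinates $c_i$ given by $q=\sum c_it^i$.

A vector field $u\partial\in\Der_R=K_R\partial$ moves $q$ in the direction
$-(2u'q+uq'-\frac12u''')$. Integrating by parts, we see that it acts on
$\Funct(\Op_R^*)$ as the continuous derivation such that
\begin{equation}\label{eq:derOp}
u\partial\cdot\ell_f=\ell_{uf'-u'f}+\tfrac12\Res(fu''').
\end{equation}

\subsection{The scheme $\Op_1^\nu$}

For $\nu\in\mZ$ put $\gamma_\nu=\nu(\nu+2)/4$, and note that
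\begin{equation}\label{eq:gamma}
\gamma_{\nu-2k}-\gamma_\nu=k(k-\nu-1).
\end{equation}
For $\nu\in\mN$, the scheme $\Op_1^\nu$ is the reduced closed subscheme of
$\Op_1^*$ formed by the opers $q=\gamma_\nu t^{-2}+c_{-1}t^{-1}+\cdots$ that are
unramified, that is, trivial as $\mathrm{PSL}(2)$-connections. The exponents of
$\partial^2-q$ are $-\nu/2$ and $\nu/2+1$. Being unramified means that no
solution involves a logarithm, or equivalently that there is a solution
$t^{-\nu/2}\varphi$, where $\varphi$ is a power series with $\varphi(0)\neq0$.

We recall how this condition is expressed by a determinant. Let
$q=\sum_{i\geq-2}c_it^i$ have coefficients in a $\mC$-algebra $R$. For
$m\in\mN$, the operator $L_m=t^{2+m/2}\circ(\partial^2-q)\circ t^{-m/2}$ acts on
$R[[t]]$ by the lower triangular matrix
\begin{equation}\label{eq:Lm}
L_m(t^k)=(\gamma_{m-2k}-c_{-2})\,t^k-\sum_{i>k}c_{i-k-2}\,t^i .
\end{equation}
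If $c_{-2}=\gamma_\nu$, then by \eqref{eq:gamma} the operator $t^{-1}L_\nu$
preserves $R[[t]]$ and the ideal $(t^{\nu+1})$. We set
\[
\Delta_\nu(q)=\det\big(t^{-1}L_\nu\ \text{acting on}\ R[t]/(t^{\nu+1})\big).
\]

\begin{lemma}\label{lem:Frob}
The ideal of $\Op_1^\nu$ in $\mC[c_i : i\geq-2]$ is generated by
$c_{-2}-\gamma_\nu$ and $\Delta_\nu$.
\end{lemma}

\begin{proof}
Let $R$ be a field and $c_{-2}=\gamma_\nu$. By \eqref{eq:gamma} and
\eqref{eq:Lm}, the operator $t^{-1}L_\nu$ maps $(t^{\nu+2})$ onto $(t^{\nu+1})$.
Every element of its kernel on $R[t]/(t^{\nu+1})$ therefore lifts to a solution
of $L_\nu\varphi=0$. A nonzero solution has order $0$ or $\nu+1$. So
$\Delta_\nu(q)=0$ if and only if there is a solution with $\varphi(0)\neq0$, and
our equations have the same field-valued points as $\Op_1^\nu$.

The variable $c_{\nu-1}$ occurs only in the lower left entry of the matrix of
$t^{-1}L_\nu$. This entry is $-c_{\nu-1}$, and its cofactor is
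$\pm\prod_{k=1}^\nu k(k-\nu-1)\neq0$. The equations can thus be solved for
$c_{-2}$ and $c_{\nu-1}$, and they define a reduced scheme.
\end{proof}

\subsection{The scheme $\Op_2^{\lambda,\mu}$ and its restriction to the diagonal}

Write $B^\nu=\Funct(\Op_1^\nu)$ and fix $\lambda,\mu\in\mN$. Over $Q$ an oper is
a pair $(q_t,q_s)$. The conditions $q_t\in\Op_1^\lambda$ and $q_s\in\Op_1^\mu$
define a closed subscheme of $\Spec P_Q(1)$, with coordinate ring
\[
B_Q=Q\otimes_\mC B^\lambda\otimes_\mC B^\mu .
\]
Its schematic closure in $\Op_2^*$ is $\Op_2^{\lambda,\mu}=\Spec B$, where $B$ is
the image of $P_A(1)$ in $B_Q$. In particular
\[
B\subset B[a^{-1}]=B_Q .
\]
The fibre $\Op_2^{\lambda,\mu}|_{a=0}=\Spec B/aB$ is a closed subscheme of
$\Op_1^*$.

\begin{proposition}\label{prop:collision}
The scheme $\Op_2^{\lambda,\mu}|_{a=0}$ is a closed subscheme of
$\coprod_{\nu\in\Lambda}\Op_1^\nu$.
\end{proposition}

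\begin{proof}
Let $q\in K_B$ be the tautological oper, and put
\[
m=\lambda+\mu,\qquad \pi=t^{\lambda+1}s^{\mu+1},\qquad
\theta=\frac{\lambda}{2t}+\frac{\mu}{2s}.
\]
Consider the operator $D=p\,\big((\partial-\theta)^2-q\big)$ on $K_B$. Formally,
it is $p$ times the conjugate of $\partial^2-q$ by $t^{\lambda/2}s^{\mu/2}$.
Expanding the square gives
\[
D\varphi=\pi\,(t^{-\lambda}s^{-\mu}\varphi')'+h\varphi,\qquad
h=p\,\Big(\frac{\gamma_\lambda}{t^2}+\frac{\gamma_\mu}{s^2}
+\frac{\lambda\mu}{2p}-q\Big).
\]
Over $B_Q$ the double poles in the bracket cancel, so $h$ is regular at both
points. Since $B\subset B_Q$, this means that $h\in\cO_B$. The formula now shows
that $D$ preserves $\cO_B$ and the ideals $(t^{\lambda+1})$, $(s^{\mu+1})$ and
$(\pi)$: for $\varphi$ in these ideals, $t^{-\lambda}s^{-\mu}\varphi'$ lies in
$s^{-\mu}\cO_B$, $t^{-\lambda}\cO_B$ and $\cO_B$ respectively. We obtain
endomorphisms $D_t$, $D_s$ and $D_\pi$ of the finite free $B$-modules
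\[
B[t]/(t^{\lambda+1}),\qquad B[t]/(s^{\mu+1}),\qquad B[t]/(\pi).
\]
We claim that
\begin{equation}\label{eq:key}
\det D_t=0,\qquad \det D_s=0,\qquad \adj D_\pi=0,
\end{equation}
where $\adj$ denotes the adjugate.

It is enough to check this over $B_Q$. On $B_Q[[t]]$ we have
$D=sg\circ t^{-1}L_\lambda\circ g^{-1}$, where $g=(1-t/a)^{\mu/2}$ is a unit and
$L_\lambda$ is formed from $q_t$. Hence
$\det D_t=(-a)^{\lambda+1}\Delta_\lambda(q_t)=0$ by Lemma \ref{lem:Frob}. In the
same way $\det D_s=0$. By the Chinese remainder theorem $D_\pi=D_t\oplus D_s$
over $B_Q$, and so
\[
\adj D_\pi=(\det D_s)\adj D_t\ \oplus\ (\det D_t)\adj D_s=0.
\]

Now reduce \eqref{eq:key} modulo $a$, and set $R=B/aB$. The image of $h$ is
$\gamma_m-t^2q\in R[[t]]$, so $q$ has at most a double pole. The operator $D$
becomes $L_m$, acting modulo $t^{\lambda+1}$, $t^{\mu+1}$ and $t^{m+2}$. By
\eqref{eq:Lm}, the smaller of the two determinants in \eqref{eq:key} gives
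\[
\prod_{\nu\in\Lambda}(\gamma_\nu-c_{-2})=0 .
\]
The numbers $\gamma_\nu$ for $\nu\in\Lambda$ are distinct, so $R$ is the product
of the rings $R_\nu=R/(c_{-2}-\gamma_\nu)$. By Lemma \ref{lem:Frob}, it remains
to show that $\Delta_\nu(q)=0$ in $R_\nu$.

Write $\nu=m-2j$ and $j'=j+\nu+1\leq m+1$. Over $R_\nu$, the matrix of $L_m$ in
the basis $1,t,\dots,t^{m+1}$ is lower triangular, with diagonal entries
$(k-j)(k-j')$ for $0\leq k\leq m+1$. Delete the row of $t^j$ and the column of
$t^{j'}$. What is left is block lower triangular, with three diagonal blocks. The
two outer ones, possibly empty, are triangular with nonzero integers on the
diagonal. The middle one has rows $j+1,\dots,j'$ and columns $j,\dots,j'-1$.
Since $L_m\circ t^j=t^j\circ L_\nu$, it is the matrix of $t^{-1}L_\nu$ modulo
$t^{\nu+1}$. Thus one entry of $\adj D_\pi$ is a nonzero integer times
$\Delta_\nu(q)$, and \eqref{eq:key} gives $\Delta_\nu(q)=0$.
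\end{proof}

\section{Lie algebras}\label{sec:Lie}

Let $\kappa$ be the Killing form of $\fg$. The affine algebra over $R$ is
$\hg_R=\fg\otimes_\mC K_R\oplus R\,C$, with $C$ central and
\[
[\xi f,\eta g]=[\xi,\eta]fg+\Res(f'g)\,\kappa(\xi,\eta)\,C .
\]
For $N\in\mN$, let $M_R(N)$ be the quotient of its enveloping algebra over $R$ by
the left ideal generated by $C+\frac12$ and $\fg\otimes p^N\cO_R$. The completed
enveloping algebra at the critical level is the topological algebra
$\hU_R=\varprojlim M_R(N)$. We write $Z_R$ for its centre, and $I_R(N)$ for the
kernel of $\hU_R\to M_R(N)$, which is a left ideal. Vector fields act on $\hU_R$
by the continuous derivations with $u\partial\cdot(\xi f)=\xi uf'$.

The Poincar\'e--Birkhoff--Witt theorem holds over any base containing
$\mathbb Q$ \cite{Co}. So the ordered monomials in the $J^\alpha w_n$ with $n<N$
form an $R$-basis of $M_R(N)$, and for the filtration by degree we have
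\begin{equation}\label{eq:PBW}
\gr M_R(N)=\Sym_R(\fg\otimes K_R/p^N\cO_R).
\end{equation}
These bases show that one gets the same completion from the span of the $w_n$
in place of $K_R$, which is the convention of \cite{FLMM}. They also show that
$M_A(N)\to M_Q(N)$ is injective for all $N$. Hence
\emph{the map $E:\hU_2\to\hU_Q$ is injective}.

Since $K_Q=Q((t))\times Q((s))$, the $Q$-algebra $\hU_Q$ is topologically
generated by two commuting copies of $\hU_1$, one in the variable $t$ and one in
the variable $s$.

\section{The centre of $\hU_2$}\label{sec:centre}

\subsection{Statement of the result}

The normally ordered product $\nop{(\xi w_m)(\eta w_n)}$ is
$(\xi w_m)(\eta w_n)$ if $m\leq n$, and $(\eta w_n)(\xi w_m)$ otherwise. It is
extended by bilinearity and continuity. For $f\in K_R$ we set
\begin{equation}\label{eq:defS}
S(f)=\sum_{n\in\frac12\mZ,\ \alpha}\nop{(J^\alpha w_n)(J_\alpha w_n^*f)}
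\ \in\hU_R .
\end{equation}
A term lies in $I_R(N)$ as soon as $w_n$ or $w_n^*f$ lies in $p^N\cO_R$. This
holds for all but finitely many $n$, so the series converges. It holds for all
$n$ if $f\in p^{2N}\cO_R$, because $w_n^*\in p^{-N}\cO_R$ for $n<N$. Therefore
\begin{equation}\label{eq:cont}
S(p^{2N}\cO_R)\subset I_R(N).
\end{equation}
By construction $S$ commutes with $E$ and $\Sp$. For $R=A$, the elements
$S_k^{(2)}=S(w_k)$ are those of \cite[Definition 4.11]{FLMM}. For $R=\mC$, the
elements $S(t^k)=\sum_{i,\alpha}\nop{(J^\alpha t^i)(J_\alpha t^{k-i-1})}$ are the
classical Sugawara operators, for which the following is known.

\begin{theorem}[{Feigin--Frenkel \cite{FF}; see \cite[Sections 3.5 and 4.3]{Fr}}]
\label{thm:FF1}
There is a $\Der_1$-equivariant isomorphism of topological algebras
$\cF_1:\Funct(\Op_1^*)\to Z_1$ such that $\cF_1(\ell_f)=2S(f)$ for all
$f\in\mC((t))$.
\end{theorem}

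The rest of this section proves the following.

\begin{theorem}\label{thm:centre}
The operators $S_k^{(2)}$ are central, and $X_k\mapsto2S_k^{(2)}$ defines an
isomorphism of topological $A$-algebras $\varprojlim_N P_A(N)\to Z_2$. In
particular, the $S_k^{(2)}$ are algebraically independent topological generators
of $Z_2$.
\end{theorem}

\subsection{A closed formula for the Sugawara operators}

For $f,g\in K_R$ put $\Omega(f,g)=\sum_\alpha(J^\alpha f)(J_\alpha g)$. The
Casimir tensor $\sum_\alpha J^\alpha\otimes J_\alpha$ is symmetric, so
\begin{equation}\label{eq:sym}
\Omega(f,g)-\Omega(g,f)=\sum_\alpha[J^\alpha f,J_\alpha g]
=-\tfrac32\Res(f'g).
\end{equation}
As $\Omega(K_R,p^N\cO_R)\subset I_R(N)$, the rule $f(x)g(y)\mapsto\Omega(f,g)$
extends to a continuous $R$-linear map $\Omega:T_R\to\hU_R$.

\begin{lemma}\label{lem:kernel}
For all $f\in K_R$ we have
$\displaystyle S(f)=\Omega\Big(\frac{f(x)+f(y)}{x-y}\Big)$.
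\end{lemma}

\begin{proof}
If $m,n\geq0$, then $w_n'w_m$ is a polynomial. If $m,n<0$, it is a rational
function of degree at most $-3$. In both cases its residue is zero, and
\eqref{eq:sym} gives $\Omega(w_n,w_m)=\Omega(w_m,w_n)$. Hence, for every $m$, the
sum $\sum_\alpha\nop{(J^\alpha w_n)(J_\alpha w_m)}$ equals $\Omega(w_n,w_m)$ if
$n<0$ and $\Omega(w_m,w_n)$ if $n\geq0$. It follows that
\[
S(f)=\sum_{n<0}\Omega(w_n,w_n^*f)+\sum_{n\geq0}\Omega(w_n^*f,w_n).
\]
By \eqref{eq:Cauchy}, the two sums are the images under $\Omega$ of $f(y)/(x-y)$
and $f(x)/(x-y)$.
\end{proof}

\subsection{Expansion and centrality}

Let $S^{(t)}:Q((t))\to\hU_Q$ and $S^{(s)}:Q((s))\to\hU_Q$ be the classical
Sugawara operators of the two copies of $\hU_1$, extended by $Q$-linearity and
continuity.

\begin{lemma}\label{lem:fact}
For all $f=(f_t,f_s)\in K_Q$ we have $S(f)=S^{(t)}(f_t)+S^{(s)}(f_s)$.
\end{lemma}

\begin{proof}
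The ring $T_Q$ is the product of the four fields $Q((x-b))((y-c))$ with
$b,c\in\{0,a\}$. We apply $\Omega$ to the four components of
$(f(x)+f(y))/(x-y)$. By the one-point case of Lemma \ref{lem:kernel}, those with
$b=c$ give $S^{(t)}(f_t)$ and $S^{(s)}(f_s)$.

If $b\neq c$, then $x-y$ is already a unit in $Q[[x-b,y-c]]$. Since the kernel
is antisymmetric, the two remaining components have the form
\[
\sum_{i,j\geq-d}r_{ij}\,x^i(y-a)^j\qquad\text{and}\qquad
-\sum_{i,j\geq-d}r_{ij}\,(x-a)^jy^i,
\]
with the same $d\in\mN$ and $r_{ij}\in Q$. The two copies of $\hU_1$ commute, so
\[
\Omega\big((t^i,0),(0,s^j)\big)=\Omega\big((0,s^j),(t^i,0)\big).
\]
This element lies in $I_Q(N)$ when $i\geq N$ or $j\geq N$. The order of
summation is therefore irrelevant, and the two contributions cancel.
\end{proof}

\begin{proposition}\label{prop:central}
For all $f,u\in K_2$, the element $S(f)$ is central in $\hU_2$ and
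\begin{equation}\label{eq:derS}
u\partial\cdot2S(f)=2S(uf'-u'f)+\tfrac12\Res(fu''').
\end{equation}
\end{proposition}

\begin{proof}
Both statements hold in $\hU_1$, by Theorem \ref{thm:FF1} and \eqref{eq:derOp}.
By linearity and continuity they hold for $S^{(t)}$ and $S^{(s)}$. Adding, we
obtain them in $\hU_Q$ from Lemma \ref{lem:fact}. They hold in $\hU_2$ because
$E$ is injective.
\end{proof}

\subsection{Invariant polynomials}

Fix $N\in\mN$. The adjoint action of $\fg\otimes\cO_2$ on $\hU_2$ preserves
$I_A(N)$, and so passes to $\gr M_A(N)$. By \eqref{eq:PBW}, we may regard
$\gr M_A(N)$ as the ring of $A$-valued polynomial functions on
$\fg\otimes p^{-N}\cO_2$, with $\xi f$ giving the function
$Y\mapsto\Res(f\kappa(\xi,Y))$. This identification is
$\fg\otimes\cO_2$-equivariant. Likewise $P_A(N)$ is the ring of polynomial
functions on $p^{-2N}\cO_2$. Consider the quadratic map
\[
\chi:\fg\otimes p^{-N}\cO_2\longrightarrow p^{-2N}\cO_2,\qquad
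\chi(Y)=2\kappa(Y,Y)=-16\det Y .
\]

\begin{lemma}\label{lem:inv}
The pullback $\chi^*:P_A(N)\to\gr M_A(N)$ is injective, and its image contains
all $\fg\otimes\cO_2$-invariants.
\end{lemma}

\begin{proof}
Injectivity holds because $\chi$ has the polynomial section
\[
\sigma(q)=\begin{pmatrix}0&p^Nq/16\\ p^{-N}&0\end{pmatrix}.
\]
Let $F$ be an invariant. Then $F$ is invariant under conjugation by elementary
matrices over $\cO_2$, since these are exponentials of nilpotent elements of
$\fg\otimes\cO_2$. They generate $\mathrm{SL}_2(\cO_2)$, because
$\cO_2=\mC[[a,t]]$ is local.

Suppose that the lower left entry of $p^NY$ is a unit, and let $e_1$ be the
first standard basis vector. Then $e_1,\,p^NYe_1$ is a basis of $\cO_2^{\,2}$. By
the Cayley--Hamilton theorem, the matrix of $Y$ in this basis is
$\sigma(\chi(Y))$. Every unit of $\cO_2$ is a square, so we can rescale both
vectors by a common unit to make the change of basis unimodular. Therefore
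$F(Y)=F(\sigma(\chi(Y)))$. Our assumption on $Y$ only requires one of its
coordinates to lie in the infinite subset $A^\times$ of the domain $A$. Hence
$F=\chi^*(\sigma^*F)$ as polynomials.
\end{proof}

\subsection{Proof of Theorem \ref{thm:centre}}

By Proposition \ref{prop:central} and \eqref{eq:cont}, the rule
$X_k\mapsto2S_k^{(2)}$ defines compatible ring homomorphisms
\[
\phi_N:P_A(N)\longrightarrow Z_2/(Z_2\cap I_A(N))\subset M_A(N).
\]
The centre is closed in $\hU_2$, so it is the limit of these quotients. It is
thus enough to prove that each $\phi_N$ is bijective.

By \eqref{eq:defS} and \eqref{eq:dual}, the symbol of degree $2$ of $2S(f)$ is
the function
\[
Y\longmapsto2\sum_{n,\alpha}\Res\big(w_n\kappa(J^\alpha,Y)\big)
\Res\big(w_n^*f\kappa(J_\alpha,Y)\big)=\Res\big(f\chi(Y)\big),
\]
that is, $\chi^*\ell_f$. Symbols of central elements multiply. Indeed, let
$z_1,z_2$ be central, and congruent modulo $I_A(N)$ to finite sums of monomials
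$v_1,v_2$. Then $z_1z_2\equiv z_1v_2=v_2z_1\equiv v_2v_1$. So if $F\in P_A(N)$ is
homogeneous of degree $d$, then $\phi_N(F)$ has degree at most $2d$, and its
symbol in that degree is $\chi^*F$. Since $\chi^*$ is injective, so is $\phi_N$.

Now let $z\neq0$ be the class in $M_A(N)$ of a central element. Its symbol is
$\fg\otimes\cO_2$-invariant, so by Lemma \ref{lem:inv} it equals $\chi^*F$ for
some homogeneous $F$. Then $z-\phi_N(F)$ is again the class of a central element,
and has smaller degree. By induction on the degree, $\phi_N$ is surjective. \qed

\section{The Feigin--Frenkel isomorphism with two singularities}\label{sec:FF}

Let $\cF_{t,s}:\Funct(\Op_Q^*)\to Z_Q$ be the continuous $Q$-algebra homomorphism
given by $\cF_1$ at each of the two points, so that
$\cF_{t,s}(\ell_f)=2S^{(t)}(f_t)+2S^{(s)}(f_s)$.

\begin{theorem}\label{thm:FF2}
There is exactly one isomorphism of topological $A$-algebras
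$\cF_2:\Funct(\Op_2^*)\to Z_2$ such that
\begin{equation}\label{eq:compat}
E\circ\cF_2=\cF_{t,s}\circ E\qquad\text{and}\qquad
\Sp\circ\,\cF_2=\cF_1\circ\Sp .
\end{equation}
It is $\Der_2$-equivariant. In the coordinates defined by
$q=\sum_{i\in\mZ}(\alpha_i+\beta_it)p^i$, it is given by
$\cF_2(\alpha_i)=2S^{(2)}_{-i-1/2}$ and $\cF_2(\beta_i)=2S^{(2)}_{-i-1}$.
\end{theorem}

\begin{proof}
Let $\cF_2$ be the isomorphism of Theorem \ref{thm:centre}. By continuity,
$\cF_2(\ell_f)=2S(f)$ for all $f\in K_2$. It is enough to check
\eqref{eq:compat} and equivariance on the topological generators $\ell_f$. The
first identity in \eqref{eq:compat} is then Lemma \ref{lem:fact}, and the second
holds because $S$ commutes with $\Sp$. Equivariance follows by comparing
\eqref{eq:derOp} with \eqref{eq:derS}. Uniqueness holds because $E$ is injective
on $\hU_2$. Finally, \eqref{eq:dual} gives $\alpha_i=X_{-i-1/2}$ and
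$\beta_i=X_{-i-1}$.
\end{proof}

\section{Weyl modules and their endomorphisms}\label{sec:Weyl}

Let $V^\nu$ be the irreducible representation of $\fg$ of highest weight
$\nu\in\mN$. The Weyl module $\mV_1^\nu$ is the $\hg_1$-module induced from
$V^\nu$, on which $\fg\otimes\mC[[t]]$ acts by evaluation at $0$ and $C$ acts by
$-\frac12$.

\begin{theorem}[{Frenkel--Gaitsgory \cite[Theorem 1]{FG}; see also \cite{FFR}}]
\label{thm:FG}
The action of $\Funct(\Op_1^*)$ on $\mV_1^\nu$ given by $\cF_1$ factors through
restriction to $\Op_1^\nu$, and induces an isomorphism
$B^\nu\xrightarrow{\sim}\End_{\hg_1}(\mV_1^\nu)$.
\end{theorem}

The Weyl module $\mV=\mV_2^{\lambda,\mu}$ is the $\hg_2$-module induced from
$A\otimes_\mC V^\lambda\otimes_\mC V^\mu$, on which $C$ acts by $-\frac12$ and
$\xi f\in\fg\otimes\cO_2$ acts by
$f|_{t=0}\,(\xi\otimes1)+f|_{t=a}\,(1\otimes\xi)$. The action extends to $\hU_2$
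by continuity. By the Poincar\'e--Birkhoff--Witt theorem, $\mV$ is free over $A$
and its construction commutes with base change. The splitting
$K_Q=Q((t))\times Q((s))$ and the Clebsch--Gordan rule then give
\begin{equation}\label{eq:fibres}
\mV[a^{-1}]=Q\otimes_\mC\mV_1^\lambda\otimes_\mC\mV_1^\mu,\qquad
\mV/a\mV=\bigoplus_{\nu\in\Lambda}\mV_1^\nu .
\end{equation}
The algebra $\hU_2$ acts on these modules through $E$ and $\Sp$ respectively.

\begin{theorem}\label{thm:End}
The action of $\Funct(\Op_2^*)$ on $\mV_2^{\lambda,\mu}$ given by $\cF_2$ factors
through restriction to $\Op_2^{\lambda,\mu}$, and induces an isomorphism
\[
\Funct(\Op_2^{\lambda,\mu})\xrightarrow{\sim}\End_{\hg_2}(\mV_2^{\lambda,\mu}).
\]
\end{theorem}

\begin{proof}
By Frobenius reciprocity and \eqref{eq:fibres}, the endomorphisms of
$\mV[a^{-1}]$ are the invariants of $\fg[t]\oplus\fg[s]$ in
\[
Q\otimes_\mC\Hom_\mC(V^\lambda,\mV_1^\lambda)\otimes_\mC
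\Hom_\mC(V^\mu,\mV_1^\mu).
\]
The two summands act on different tensor factors, so invariants can be taken one
factor at a time. Theorem \ref{thm:FG} then gives
$\End_{\hg_Q}(\mV[a^{-1}])=B_Q$. By the first identity in \eqref{eq:compat}, a
function on $\Op_2^*$ acts on $\mV[a^{-1}]$ by its image in $B_Q$, and these
images form the subring $B$. Since $\mV\subset\mV[a^{-1}]$, we obtain
\[
B\subset\End_{\hg_2}(\mV)\subset B_Q=B[a^{-1}].
\]

Let $e\in\End_{\hg_2}(\mV)$, and let $n\geq0$ be minimal such that $a^ne\in B$.
Suppose that $n>0$, and choose $F\in\Funct(\Op_2^*)$ with image $a^ne$. Then $F$
acts by zero on $\mV/a\mV$. By \eqref{eq:fibres} and the second identity in
\eqref{eq:compat}, $\Sp(F)$ acts by zero on $\mV_1^\nu$ for each
$\nu\in\Lambda$. By Theorem \ref{thm:FG} it vanishes on each of the schemes
$\Op_1^\nu$, so by Proposition \ref{prop:collision} it vanishes on
$\Spec B/aB$. This says that $a^ne\in aB$. Hence $a^{n-1}e\in B$, against the
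minimality of $n$. Therefore $n=0$ and $e\in B$.
\end{proof}

\begin{corollary}\label{cor:fibre}
The closed subschemes $\Op_2^{\lambda,\mu}|_{a=0}$ and
$\coprod_{\nu\in\Lambda}\Op_1^\nu$ of $\Op_1^*$ are equal.
\end{corollary}

\begin{proof}
One inclusion is Proposition \ref{prop:collision}. For the other, the action of
$\Funct(\Op_1^*)$ on $\mV/a\mV$ factors through $B/aB$ by Theorem \ref{thm:End}.
So a function vanishing on $\Op_2^{\lambda,\mu}|_{a=0}$ acts by zero on
$\mV_1^\nu$ for each $\nu\in\Lambda$. By Theorem \ref{thm:FG}, it vanishes on
$\Op_1^\nu$.
\end{proof}

\end{document}
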